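\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dom}{\operatorname{dom}}

\title{A short proof of the multivariate second order Poincar\'e inequality
for the convex distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a vector of $m$ Poisson functionals. Schulte and Yukich bounded the
$d_{convex}$-distance between $F$ and a Gaussian vector by a covariance error
and six integrals of moments of difference operators. We give a short proof of
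their inequality in a stronger form: the two most complicated integrals
disappear, and the factor $941m^5$ becomes $651m^{3/2}$. The proof replaces the
convex test set by a random parallel set, so that the signed distance from $F$
to its boundary has a bounded density. The trapezoidal rule and one decoupling
inequality then control the whole Ornstein--Uhlenbeck interpolation.
\end{abstract}

\section{Introduction and main results}

\subsection{Overview}

Second order Poincar\'e inequalities, which go back to Chatterjee
\cite{Chatterjee}, deduce approximate normality of a functional from the size
of its first two derivatives. On the Poisson space, where difference operators
take the place of derivatives, they were obtained by Last, Peccati, and Schulte
\cite{LPS}. Schulte and Yukich \cite{SY} extended them to random vectors. For
smooth test functions this extension follows quickly from \cite{PZ} and
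\cite{LPS}. The main theorem of \cite{SY} concerns indicators of convex sets,
and its proof is much longer. It combines a smoothing lemma, a recursive
estimate for the Hessian of the solution of the Stein equation, and a detailed
analysis of a third order remainder.

That method was later used for Gaussian functionals \cite{NPY}, for weakly
stabilizing Poisson functionals \cite{LRPY}, and for binomial input \cite{KP}.
The Poisson inequalities have since been refined for smooth test functions
\cite{Trauthwein} and in dimension one \cite{TY}, but we know of no simpler
proof of the multivariate inequality for convex sets. This paper gives one.

We first fix the notation. Throughout, $\eta$ is a Poisson process on a
measurable space $\XX$ whose intensity measure $\lambda$ is $\sigma$-finite. A
Poisson functional is a random variable $G=f(\eta)$ with $f$ measurable. Its
difference operators are
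$$
D_xG:=f(\eta+\delta_x)-f(\eta),\qquad D^2_{x,y}G:=D_y(D_xG),\qquad x,y\in\XX,
$$
and $G\in\dom D$ means that $\E G^2+\E\int(D_xG)^2\,\lambda(\dint x)<\infty$.
Operators act on vectors componentwise. We write $\langle\cdot,\cdot\rangle$
and $\|\cdot\|$ for the Euclidean inner product and norm, also for matrices and
tensors, and $\|\cdot\|_{op}$ for the operator norm. Let $N_\Sigma$ be a
centered Gaussian vector in $\R^m$ with covariance matrix $\Sigma$, and let
$N:=N_I$ be standard Gaussian and independent of everything else. For random
vectors $Y$ and $Z$ in $\R^m$ put
$$
d_{convex}(Y,Z):=\sup_K|\PP(Y\in K)-\PP(Z\in K)|,
$$
where $K$ runs through the measurable convex subsets of $\R^m$.

\subsection{Statement of main results}

Given Poisson functionals $F_1,\dots,F_m$ and a matrix
$\Sigma=(\sigma_{ij})\in\R^{m\times m}$, set
\begin{align*}
\gamma_0&:=\sum_{i,j=1}^m|\sigma_{ij}-\Cov(F_i,F_j)|,\\
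\gamma_1&:=\bigg(\sum_{i,j=1}^m\int
 \big(\E(D^2_{x_1,y}F_i)^2(D^2_{x_2,y}F_i)^2\big)^{1/2}
 \big(\E(D_{x_1}F_j)^2(D_{x_2}F_j)^2\big)^{1/2}
 \,\lambda^3(\dint(x_1,x_2,y))\bigg)^{1/2},\\
\gamma_2&:=\bigg(\sum_{i,j=1}^m\int
 \big(\E(D^2_{x_1,y}F_i)^2(D^2_{x_2,y}F_i)^2\big)^{1/2}
 \big(\E(D^2_{x_1,y}F_j)^2(D^2_{x_2,y}F_j)^2\big)^{1/2}
 \,\lambda^3(\dint(x_1,x_2,y))\bigg)^{1/2},\\
\gamma_3&:=\sum_{i=1}^m\int\E|D_xF_i|^3\,\lambda(\dint x),\\
\gamma_4&:=\bigg(\sum_{i,j=1}^m\bigg[\int\E(D_xF_i)^4\,\lambda(\dint x)
 +6\int\big(\E(D^2_{x,y}F_i)^4\big)^{1/2}\big(\E(D_xF_j)^4\big)^{1/2}
 \,\lambda^2(\dint(x,y))\\
&\hskip 2cm
 +3\int\big(\E(D^2_{x,y}F_i)^4\big)^{1/2}\big(\E(D^2_{x,y}F_j)^4\big)^{1/2}
 \,\lambda^2(\dint(x,y))\bigg]\bigg)^{1/2}.
\end{align*}
The terms $\gamma_1,\dots,\gamma_4$ are those of \cite{SY}.

\begin{theo}\label{thm:main}
Suppose that the components of $F=(F_1,\dots,F_m)$ are centered and belong to
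$\dom D$, and that $\Sigma$ is positive definite. Then
\begin{equation}\label{eq:main}
\begin{split}
d_{convex}(F,N_\Sigma)&\le\sqrt m\,\|\Sigma^{-1/2}\|_{op}^2
 \big(18\gamma_0+252m\gamma_1+126m\gamma_2+63\gamma_4\big)\\
&\quad+192\,m^{3/2}\|\Sigma^{-1/2}\|_{op}^3\,\gamma_3.
\end{split}
\end{equation}
In particular,
\begin{equation}\label{eq:max}
d_{convex}(F,N_\Sigma)\le651\,m^{3/2}
\max\{\|\Sigma^{-1/2}\|_{op},\|\Sigma^{-1/2}\|_{op}^3\}
\max\{\gamma_0,\dots,\gamma_4\}.
\end{equation}
\end{theo}

Theorem 1.2 of \cite{SY} has the same hypotheses. Its conclusion is
\eqref{eq:max} with $941m^5$ in place of $651m^{3/2}$ and with two further
non-negative terms $\gamma_5$ and $\gamma_6$ in the last maximum. It is
therefore contained in Theorem \ref{thm:main}. For $m=1$ a sharper bound,
without $\gamma_3$, is known; see \cite{TY}.

\subsection{An application}

The terms $\gamma_5$ and $\gamma_6$ involve sixth moments, and accordingly
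\cite[Corollary 1.4]{SY} assumes moments of order $6+\varepsilon$. Without
these terms, the moment assumptions of the univariate result
\cite[Proposition 1.3]{LPS} suffice.

\begin{coro}
In Theorem \ref{thm:main}, let $\lambda=s\mu$ with $s>0$ and $\mu$ finite.
Assume that, for some $a,b,p>0$, all $i$, and almost all $x,y$, both
$\E|D_xF_i|^{4+p}$ and $\E|D^2_{x,y}F_i|^{4+p}$ are at most
$(a/\sqrt s)^{4+p}$, and that
$\int\PP(D^2_{x,z}F_i\neq0)^{p/(16+4p)}\,\lambda(\dint z)\le b$. Then
$d_{convex}(F,N_\Sigma)\le C(\gamma_0+s^{-1/2})$, where $C$ depends only on
$a$, $b$, $m$, $\mu(\XX)$, and $\|\Sigma^{-1}\|_{op}$.
\end{coro}

\begin{proof}
By H\"older's inequality, the $L^4$-norms of $D_xF_i$ and $D^2_{x,y}F_i$ are at
most $as^{-1/2}$ and $as^{-1/2}\PP(D^2_{x,y}F_i\ne0)^{p/(16+4p)}$. Hence
$\gamma_1^2$, $\gamma_2^2$, and $\gamma_4^2$ are at most
$m^2a^4(1+9b+b^2)\mu(\XX)/s$, and $\gamma_3\le ma^3\mu(\XX)/\sqrt s$.
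\end{proof}

\subsection{Proof techniques}

Let $\Sigma=I$. We pass from $F$ to $N$ along $(F+rN)/\sqrt{1+r^2}$,
$r\in(0,\infty)$. This leads to the expression
$\E[\Delta g(F)-\langle F,\nabla g(F)\rangle]$, where $g$ is the indicator of a
convex set convolved with a Gaussian kernel of width $r$. The derivatives of
$g$ are large only within distance of order $r$ from the boundary of the set.
Two observations keep the argument short.

First, we move the boundary by a uniform random amount of the order of the
unknown quantity $d_{convex}(F,N)$. This costs half of that quantity. In
return, the signed distance from $F$ to the new boundary has a density bounded
by $3\sqrt m$, whatever the law of $F$ is. We may therefore integrate down to
$r=0$, and no logarithm or cut-off parameter appears.

Second, we evaluate $\nabla g(F+D_xF)-\nabla g(F)$ by the trapezoidal rule and
bound the error by a \emph{Lipschitz} function of $D_xF$ times a weight taken
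at the two end points. This bound has the same form as the main term, so one
decoupling inequality handles both. It replaces the part of \cite{SY} that
produces $\gamma_5$ and $\gamma_6$.

Several ingredients come from earlier work. Smoothing by a function of the
distance to the set, and bounding the probability of a shell by its Gaussian
value plus twice the unknown distance, are familiar from multivariate
Berry--Esseen theorems \cite{Bentkus,Goetze,Raic}. The decay of the derivatives
away from the boundary is used in \cite{SY}. So are the average of the Hessians
at $F$ and $F+D_xF$, its treatment by a Skorohod integral, and the splitting of
a remainder into mean and fluctuation, in a step inspired by \cite{Fang}. For
statistics of independent variables, a related symmetry argument appears in
\cite{FK}, and \cite{CYZ} removes a logarithm by separating the increments at
the smoothing scale, as we do in Lemma \ref{lem:derivatives}. Lemma
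\ref{lem:moments} is a computation from \cite{LPS,SY}. None of these results is
assumed here. From Poisson calculus we use only the four standard facts stated
in the Appendix.

\subsection{Structure of the paper}

Section \ref{sec:smoothing} contains the estimates that do not involve the
Poisson process. In Section \ref{sec:proof} we establish the decoupling
inequality and prove Theorem \ref{thm:main}.

\section{Smoothing and Gaussian convolutions}\label{sec:smoothing}

\subsection{Random parallel sets}

Let $K\subseteq\R^m$ be convex with $K\notin\{\emptyset,\R^m\}$. Its signed
distance function is
$$
\rho_K(y):=\sup_{\|e\|=1}\ \inf_{z\in K}\langle e,y-z\rangle,\qquad y\in\R^m.
$$
By the separation theorem, $\rho_K$ is finite and
\begin{equation}\label{eq:sandwich}
\{\rho_K<0\}\subseteq K\subseteq\{\rho_K\le0\}.
\end{equation}
As a supremum of affine functions with unit gradients, $\rho_K$ is convex and
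$1$-Lipschitz. The supremum is attained, by upper semicontinuity in $e$. Hence
$\|\nabla\rho_K\|=1$ wherever $\rho_K$ is differentiable, that is, almost
everywhere. Note also that $\rho_{cK}(y)=c\rho_K(y/c)$ for $c>0$.

The next bound is classical (see \cite[Section 3]{BR}). We include the usual
integral-geometric argument.

\begin{lemm}\label{lem:shell}
The random variable $\rho_K(N)$ has a density bounded by $\sqrt m$.
\end{lemm}

\begin{proof}
For $s<t$ put $q:=\min\{\max\{\rho_K,s\},t\}$. Since $\rho_K$ is convex, the
total variation of $q$ along any line is at most $2(t-s)$. Integrating first
along the lines parallel to $z\in\R^m$ gives
$\E|\langle\nabla q(N),z\rangle|\le2(t-s)\|z\|/\sqrt{2\pi}$. If we average over
a standard Gaussian $z$, the left-hand side becomes
$\sqrt{2/\pi}\,\E\|\nabla q(N)\|$. Thus
$\PP(s<\rho_K(N)<t)\le\E\|\nabla q(N)\|\le\sqrt m\,(t-s)$.
\end{proof}

\begin{lemm}\label{lem:random}
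Let $Y$ be a random vector with $\kappa:=d_{convex}(Y,N)>0$, and let
$K\notin\{\emptyset,\R^m\}$ be measurable and convex. There is a random
variable $U$, independent of everything else, such that
\begin{itemize}
\item[(a)] $|\PP(Y\in K)-\PP(N\in K)|
 \le|\PP(\rho_K(Y)\le U)-\PP(\rho_K(N)\le U)|+\kappa/2$;
\item[(b)] for each $c\ge1$, the random variable $\rho_{cK}(Y)-cU$ has a
density bounded by $3\sqrt m$.
\end{itemize}
\end{lemm}

\begin{proof}
Put $\varepsilon:=\kappa/\sqrt m$. Let $U$ be uniform on $(0,\varepsilon)$ if
$\PP(Y\in K)\ge\PP(N\in K)$, and uniform on $(-\varepsilon,0)$ otherwise. By
\eqref{eq:sandwich}, replacing $K$ with $\{\rho_K\le U\}$ can only increase the
probability for $Y$ in the first case and only decrease it in the second. By
Lemma \ref{lem:shell}, it changes the probability for $N$ by at most
$\sqrt m\,\E|U|=\kappa/2$. This proves (a).

Each value of the density in (b) has the form
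$(c\varepsilon)^{-1}\PP(s<\rho_{cK}(Y)\le s+c\varepsilon)$ with $s\in\R$. The
sublevel sets of $\rho_{cK}$ are closed and convex, so by Lemma \ref{lem:shell}
this is at most
$(c\varepsilon)^{-1}(\sqrt m\,c\varepsilon+2\kappa)\le3\sqrt m$.
\end{proof}

\subsection{Bounds on the derivatives of a smoothed indicator}

For a $1$-Lipschitz function $\rho:\R^m\to\R$ and $r>0$ define
\begin{equation}\label{eq:gw}
g(y):=\PP(\rho(y+rN)\le0),\qquad
w(y):=\min\Big\{1,\frac{4mr^2}{\rho(y)^2}\Big\},\qquad
\psi_r(s):=\min\Big\{s,\frac{s^3}{r^2}\Big\},
\end{equation}
where $y\in\R^m$ and $s\ge0$. The function $g$ is smooth, $w$ is bounded and
Lipschitz, and $\psi_r$ is $3$-Lipschitz.

\begin{lemm}\label{lem:derivatives}
For all $y,a\in\R^m$ and $k\ge1$,
\begin{equation}\label{eq:derivatives}
\|\nabla^kg(y)\|\le\tfrac12\sqrt{k!}\,r^{-k}w(y)
\end{equation}
and
\begin{equation}\label{eq:trapezoid}
\Big\|\nabla g(y+a)-\nabla g(y)-\frac{\nabla^2g(y)+\nabla^2g(y+a)}2\,a\Big\|
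\le\frac{\psi_r(\|a\|)}{r^2}\big(w(y)+w(y+a)\big).
\end{equation}
\end{lemm}

\begin{proof}
Put $\xi:=\mathbf 1\{\rho(y+rN)\le0\}$. Differentiating the Gaussian kernel
gives $\partial^\alpha g(y)=r^{-|\alpha|}\E\xi H_\alpha(N)$, where the Hermite
polynomials $H_\alpha(N)$ are orthogonal, $H_0=1$, and
$\E H_\alpha(N)^2=\alpha!$. By Bessel's inequality,
$$
\|\nabla^kg(y)\|^2=\sum_{|\alpha|=k}\frac{k!}{\alpha!}(\partial^\alpha g(y))^2
\le k!\,r^{-2k}\Var\xi.
$$
The indicator $\xi$ is constant on $\{r\|N\|<|\rho(y)|\}$, and
$\E\|N\|^4\le3m^2$. Markov's inequality yields
$\Var\xi\le\min\{1/4,\,3m^2r^4/\rho(y)^4\}\le w(y)^2/4$, which proves
\eqref{eq:derivatives}.

If $\|a\|>r$, then \eqref{eq:trapezoid} follows from the triangle inequality
and \eqref{eq:derivatives} with $k=1,2$, because
$\frac1{2r}+\frac{\sqrt2\|a\|}{4r^2}\le\frac{\|a\|}{r^2}$. Now let
$\|a\|\le r$. We have $w=4mr^2/M^2$, where $M:=\max\{|\rho|,2\sqrt m\,r\}$ is
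$1$-Lipschitz and at least $2r$. Hence $w(y+ta)\le4w(y)$ for $t\in[0,1]$. The
left-hand side of \eqref{eq:trapezoid} is the error of the trapezoidal rule for
$\int_0^1\nabla^2g(y+ta)a\,\dint t$, and so it is at most
$$
\frac{\|a\|^3}2\int_0^1t(1-t)\|\nabla^4g(y+ta)\|\,\dint t
\le\frac{\|a\|^3}{12}\cdot\frac{4\sqrt6\,w(y)}{r^4}
\le\frac{\psi_r(\|a\|)}{r^2}\,w(y).
$$
This proves \eqref{eq:trapezoid}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{A decoupling inequality}

Let $F$ be as in Theorem \ref{thm:main}, and let $u_x:=-D_xL^{-1}F$ (see the
Appendix). Define
$$
Q_{x,y}:=\|u_x\|\,\|D^2_{x,y}F\|+\|D_yu_x\|\,\|D_xF\|
+\|D_yu_x\|\,\|D^2_{x,y}F\|
$$
and
\begin{align*}
\beta_1&:=\bigg(\E\int\Big(\int Q_{x,y}\,\lambda(\dint x)\Big)^2
 \lambda(\dint y)\bigg)^{1/2},\\
\beta_2&:=\bigg(\E\int\|u_x\|^2\|D_xF\|^2\,\lambda(\dint x)
 +\E\int Q_{x,y}^2\,\lambda^2(\dint(x,y))\bigg)^{1/2},\\
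\beta_3&:=\E\int\|u_x\|\,\|D_xF\|^2\,\lambda(\dint x).
\end{align*}

\begin{lemm}\label{lem:moments}
We have $\beta_1\le m(2\gamma_1+\gamma_2)$, $\beta_2\le\gamma_4$, and
$\beta_3\le\sqrt m\,\gamma_3$.
\end{lemm}

\begin{proof}
By Mehler's formula \eqref{eq:mehler} and the conditional Jensen inequality,
the three quantities do not decrease if $u_x$ and $D_yu_x$ are replaced by
$D_xF'$ and $D^2_{x,y}F'$, where $F'$ is $F$ evaluated at a copy of $\eta$. We
make this replacement. For random vectors $A_x$ and $B_x$ in $\R^m$, the bound
$\|A_x\|\|B_x\|\le\sum_{i,j}|A_{x,i}B_{x,j}|$ and the Cauchy--Schwarz
inequality give
$$
\E\Big(\int\|A_x\|\|B_x\|\,\lambda(\dint x)\Big)^2
\le m^2\sum_{i,j=1}^m\int\big(\E A_{x_1,i}^2A_{x_2,i}^2\big)^{1/2}
\big(\E B_{x_1,j}^2B_{x_2,j}^2\big)^{1/2}\,\lambda^2(\dint(x_1,x_2)).
$$
Apply this to the three summands of $Q_{x,y}$ and integrate over $y$. The
results are $m^2\gamma_1^2$, $m^2\gamma_1^2$, and $m^2\gamma_2^2$, so
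Minkowski's inequality gives the first claim. The second follows from
$(a+b+c)^2\le3(a^2+b^2+c^2)$ together with
$$
\E\|A_x\|^2\|B_x\|^2\le\sum_{i,j=1}^m(\E A_{x,i}^4)^{1/2}(\E B_{x,j}^4)^{1/2},
\qquad
\E\|D_xF'\|^2\|D_xF\|^2\le m\sum_{i=1}^m\E(D_xF_i)^4.
$$
For the third, H\"older's inequality gives
$\E\|D_xF'\|\|D_xF\|^2\le\E\|D_xF\|^3\le\sqrt m\sum_i\E|D_xF_i|^3$.
\end{proof}

\begin{lemm}\label{lem:decoupling}
Assume that $\beta:=\beta_1+\beta_2/2<\infty$. Let $v_x$ be an $\R^n$-valued
measurable function of $(x,\eta)$ with
\begin{equation}\label{eq:admissible}
\|v_x\|\le\|u_x\|\,\|D_xF\|\qquad\text{and}\qquad\|D_yv_x\|\le Q_{x,y},
\end{equation}
and put $V:=\int v_x\,\lambda(\dint x)$. Then, for every bounded Lipschitz
function $h:\R^m\to\R^n$,
$$
\bigg|\E\int\Big\langle\frac{h(F)+h(F+D_xF)}2,v_x\Big\rangle\,\lambda(\dint x)
-\langle\E h(F),\E V\rangle\bigg|\le\beta\sqrt{\E\|h(F)\|^2}.
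$$
\end{lemm}

\begin{proof}
By \eqref{eq:mehler} we have $\E\|u_x\|^2\le\E\|D_xF\|^2$, so that
$\E\int\|v_x\|\,\lambda(\dint x)<\infty$. The components of $h(F)$ belong to
$\dom D$ because $h$ is Lipschitz. Since $h(F+D_xF)=h(F)+D_x(h(F))$, the
difference to be estimated equals
$$
\E\langle h(F),V-\E V\rangle
+\frac12\,\E\int\langle D_x(h(F)),v_x\rangle\,\lambda(\dint x).
$$
As $\|D_yV\|\le\int Q_{x,y}\,\lambda(\dint x)$, the Poincar\'e inequality
\eqref{eq:poincare} gives $\E\|V-\E V\|^2\le\beta_1^2$. The first term is
therefore at most $\beta_1\sqrt{\E\|h(F)\|^2}$ in absolute value. By
\eqref{eq:skorohod}, summed over the components with the Cauchy--Schwarz
inequality, the second is at most $\frac12\beta_2\sqrt{\E\|h(F)\|^2}$ in
absolute value.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
We may suppose that $\gamma_1,\dots,\gamma_4$ are finite. By Lemma
\ref{lem:moments}, so are $\beta_1$, $\beta_2$, and $\beta_3$. Let $\Cov F$ be
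the covariance matrix of $F$ and put $\beta_0:=\|\Cov F-\Sigma\|\le\gamma_0$.

\medskip
\noindent\emph{Part (i): Reduction to $\Sigma=I$.}
It suffices to show that, for $\Sigma=I$,
\begin{equation}\label{eq:goal}
\kappa:=d_{convex}(F,N)\le18\sqrt m\,(\beta_0+7\beta)+192\,m\beta_3.
\end{equation}
Indeed, passing from $(F,\Sigma)$ to $(\Sigma^{-1/2}F,I)$ preserves the
$d_{convex}$-distance. It multiplies $\beta_0$, $\beta_1$, and $\beta_2$ by at
most $\|\Sigma^{-1/2}\|_{op}^2$, and $\beta_3$ by at most
$\|\Sigma^{-1/2}\|_{op}^3$. Thus \eqref{eq:goal} and Lemma \ref{lem:moments}
give \eqref{eq:main}. The numerical coefficients in \eqref{eq:main} add up to
$651$, which gives \eqref{eq:max}. From now on let $\Sigma=I$ and $\kappa>0$.

\medskip
\noindent\emph{Part (ii): A bound at a fixed scale.}
Let $g$ and $w$ be given by \eqref{eq:gw} for some $r>0$ and some deterministic
$1$-Lipschitz function $\rho$. Put
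$T(r):=\E\int\|u_x\|\,\psi_r(\|D_xF\|)\,\lambda(\dint x)$. We claim that
\begin{equation}\label{eq:scale}
r^2\,\big|\E[\Delta g(F)-\langle F,\nabla g(F)\rangle]\big|
\le(\beta_0+7\beta)\sqrt{\E w(F)^2}+2T(r)\,\E w(F).
\end{equation}
The covariance identity \eqref{eq:covariance} and the trapezoidal bound
\eqref{eq:trapezoid} show that
$$
\E\langle F,\nabla g(F)\rangle
=\E\int\langle\nabla g(F+D_xF)-\nabla g(F),u_x\rangle\,\lambda(\dint x)=J+R,
$$
where
\begin{align*}
J&:=\E\int\Big\langle\frac{\nabla^2g(F)+\nabla^2g(F+D_xF)}2,\,
 u_x(D_xF)^{T}\Big\rangle\,\lambda(\dint x),\\
|R|&\le\frac6{r^2}\,\E\int\frac{w(F)+w(F+D_xF)}2\cdot
 \frac{\|u_x\|\,\psi_r(\|D_xF\|)}3\,\lambda(\dint x).
\end{align*}
We apply Lemma \ref{lem:decoupling} to both integrals.

The choice $v_x=u_x(D_xF)^T$ satisfies \eqref{eq:admissible}, as one sees by
expanding $(u_x+D_yu_x)(D_xF+D^2_{x,y}F)^T$. For this choice $\E V=\Cov F$, by
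\eqref{eq:covariance}. Since $\Delta g=\langle\nabla^2g,I\rangle$, we obtain
from \eqref{eq:derivatives} that
$$
|J-\E\Delta g(F)|\le(\beta+\beta_0)\sqrt{\E\|\nabla^2g(F)\|^2}
\le r^{-2}(\beta+\beta_0)\sqrt{\E w(F)^2}.
$$
The choice $v_x=\frac13\|u_x\|\psi_r(\|D_xF\|)$ also satisfies
\eqref{eq:admissible}. Indeed, $\psi_r(s)\le s$ and $\psi_r$ is $3$-Lipschitz,
so that
$|D_yv_x|\le\|D_yu_x\|\|D_xF+D^2_{x,y}F\|+\|u_x\|\|D^2_{x,y}F\|\le Q_{x,y}$.
Now $\E V=T(r)/3$, and hence
$$
r^2|R|\le2T(r)\,\E w(F)+6\beta\sqrt{\E w(F)^2}.
$$
The last two displays prove \eqref{eq:scale}.

\medskip
\noindent\emph{Part (iii): Integration over all scales.}
Fix a measurable convex set $K\notin\{\emptyset,\R^m\}$, and take $U$ from
Lemma \ref{lem:random} with $Y=F$. For $r>0$ let $c:=\sqrt{1+r^2}$, and let
$g_r$ and $w_r$ be the functions \eqref{eq:gw} for $\rho=\rho_{cK}-cU$, with
$U$ held fixed. Then
$$
g_r(y)=\PP\Big(\rho_K\Big(\frac{y+rN}{\sqrt{1+r^2}}\Big)\le U\,\Big|\,U\Big).
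$$
This is the Ornstein--Uhlenbeck semigroup on $\R^m$ at time
$\frac12\log(1+r^2)$, applied to $\mathbf 1\{\rho_K\le U\}$. Therefore
\begin{equation}\label{eq:ou}
\frac{\dint}{\dint r}\,\E g_r(F)
=\frac r{1+r^2}\,\E[\Delta g_r(F)-\langle F,\nabla g_r(F)\rangle],
\end{equation}
where differentiation under the expectation is justified by
\eqref{eq:derivatives}. Neither $\rho_K(F)-U$ nor $\rho_K(N)-U$ has an atom.
Hence $\E g_r(F)$ tends to $\PP(\rho_K(F)\le U)$ as $r\to0$, and to
$\PP(\rho_K(N)\le U)$ as $r\to\infty$.

The density bound in Lemma \ref{lem:random}(b) gives
\begin{align*}
\E w_r(F)&\le3\sqrt m\int_\R\min\{1,4mr^2/t^2\}\,\dint t=24mr,\\
\E w_r(F)^2&\le3\sqrt m\int_\R\min\{1,4mr^2/t^2\}^2\,\dint t=16mr.
\end{align*}
Apply \eqref{eq:scale} conditionally on $U$, average over $U$ using Jensen's
inequality, and integrate \eqref{eq:ou}. This yields
\begin{align*}
|\PP(\rho_K(F)\le U)-\PP(\rho_K(N)\le U)|
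&\le4\sqrt m\,(\beta_0+7\beta)\int_0^\infty\frac{\dint r}{\sqrt r\,(1+r^2)}
 +48m\int_0^\infty T(r)\,\dint r\\
&\le9\sqrt m\,(\beta_0+7\beta)+96\,m\beta_3,
\end{align*}
because the first integral equals $\pi/\sqrt2<9/4$ and
$\int_0^\infty\psi_r(s)\,\dint r=2s^2$. Insert this into Lemma
\ref{lem:random}(a) and take the supremum over $K$ to get
$$
\kappa\le9\sqrt m\,(\beta_0+7\beta)+96\,m\beta_3+\kappa/2.
$$
This is \eqref{eq:goal}.
\end{proof}

\appendix

\section{Appendix: Malliavin calculus on the Poisson space}

We state the four general facts used in Section \ref{sec:proof}. Theorem
\ref{thm:main} depends only on the law of $\eta$, so we may assume that $\eta$
is a countable sum of Dirac measures \cite[Corollary 3.7]{LP}. Let $F=f(\eta)$
have centered components in $\dom D$ and let $u_x=-D_xL^{-1}F$, where $L^{-1}$
is the pseudo-inverse of the Ornstein--Uhlenbeck generator on the Poisson
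space. Only the properties \eqref{eq:mehler} and \eqref{eq:covariance} of $u$
are needed.

\medskip
\noindent\emph{Mehler's formula} \cite[Corollary 3.3]{LPS}. Let $S$ be uniform
on $[0,1]$ and independent of $\eta$. Given $S$ and $\eta$, keep each point of
$\eta$ independently with probability $S$, and add an independent Poisson
process with intensity measure $(1-S)\lambda$. The resulting process $\eta'$
has the law of $\eta$. Write $D_xF'$ and $D^2_{x,y}F'$ for the difference
operators of $f$ evaluated at $\eta'$. Then, almost surely and for almost all
$x,y$,
\begin{equation}\label{eq:mehler}
u_x=\E[D_xF'\mid\eta]\qquad\text{and}\qquad
D_yu_x=\E[S\,D^2_{x,y}F'\mid\eta].
\end{equation}

\noindent\emph{The covariance identity} \cite[Theorem 20.2]{LP}. For
$G\in\dom D$,
\begin{equation}\label{eq:covariance}
\E[GF]=\E\int(D_xG)\,u_x\,\lambda(\dint x).
\end{equation}

\noindent\emph{The Poincar\'e inequality} \cite[Section 18.3]{LP}. Every
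integrable Poisson functional $G$ satisfies
\begin{equation}\label{eq:poincare}
\E(G-\E G)^2\le\E\int(D_xG)^2\,\lambda(\dint x).
\end{equation}

\noindent\emph{Duality and isometry for the Skorohod integral}
\cite[Lemma 2.1 and Proposition 2.3]{LPS}. Let $G\in\dom D$, and let $v_x$ be a
real measurable function of $(x,\eta)$ with
$$
B:=\E\int v_x^2\,\lambda(\dint x)
+\E\int(D_yv_x)^2\,\lambda^2(\dint(x,y))<\infty.
$$
Then the Skorohod integral $\delta(v)$ exists, $\E\delta(v)^2\le B$, and
\begin{equation}\label{eq:skorohod}
\bigg|\E\int(D_xG)\,v_x\,\lambda(\dint x)\bigg|=|\E[G\,\delta(v)]|
\le\sqrt{B\,\E G^2}.
\end{equation}

\end{document}
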